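\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SL}{\mathrm{SL}}
\begin{document}

\title[Two additional factors]{On the two additional factors in the unipotent factorization of holomorphic mappings into $\SL_2(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{tocdepth}{2}
\begin{abstract}
We give a short proof of the theorem of Ivarsson and Kutzschebauch that a holomorphic mapping from a Stein space into $\SL_2(\C)$ which is a product of $K$ continuous unitriangular matrices is a product of $K+2$ holomorphic ones.
\end{abstract}
\maketitle
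\tableofcontents

\section{Introduction}

Over a field, Gaussian elimination writes every matrix of determinant one as a product of elementary matrices. When the matrix depends on parameters one would like the factors to depend on them in the same way. For polynomial dependence this can fail in $\SL_2$, as Cohn \cite{Coh} showed. For null-homotopic mappings into $\SL_n(\C)$ it can be done continuously on finite dimensional normal spaces, by work of Vaserstein \cite{Vas}, and holomorphically on Stein spaces, by work of Ivarsson and Kutzschebauch \cite{IKa}. Here and below, Stein spaces are reduced and finite dimensional.

In \cite{IKb} Ivarsson and Kutzschebauch compared the lengths of continuous and holomorphic factorizations in $\SL_2(\C)$. Put
$$L(z)=\begin{pmatrix}1&0\\ z&1\end{pmatrix},\qquad U(z)=\begin{pmatrix}1&z\\ 0&1\end{pmatrix},$$
and let $M_j=L$ for odd $j$ and $M_j=U$ for even $j$. Their main theorem \cite[Theorem 3.1]{IKb} is the following.

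\begin{Thm*}[see Theorem \ref{comparison}]
Let $f\colon X\to\SL_2(\C)$ be a holomorphic mapping on a Stein space. If $f=M_1(g_1)\cdots M_K(g_K)$ with continuous functions $g_j\colon X\to\C$, then $f=M_1(h_1)\cdots M_{K+2}(h_{K+2})$ with holomorphic functions $h_j\colon X\to\C$.
\end{Thm*}

They also assume that $f$ is null-homotopic, which follows from the continuous factorization. Their proof, the only one we know of, lifts $f$ through the product mapping $\C^{K+2}\to\SL_2(\C)$. This requires finding the critical set of that mapping, describing its generic and its special fibers as graphs over hypersurfaces, and proving by induction that these hypersurfaces are smooth off the critical set. Sprays are then built separately over two strata, and the stratified Oka principle is applied. The recent survey \cite{HK} also presents holomorphic factorization by way of stratified sprays.

The proof given here does not look at the fibers of the product mapping. We only ask that one matrix entry be different from zero. This condition defines an open subset of $X\times\C^{K-1}$, so there are no critical points, and a single explicit spray works over all of $X$. The one result we quote is the Oka principle, in a special case of the form quoted in \cite{IKb}. The whole proof consists of Lemma \ref{nonzero} and the computation in Section \ref{main}.

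The ingredients have been used before. Finishing the elimination as soon as one entry is invertible is standard for rings of stable rank one, see \cite{VSS}, and it is how Cohn's matrix is factored by hand in \cite[Section 4]{IKb}. That the entries of a product of elementary matrices are affine in each parameter is exploited in \cite{IKa,IKb} to get complete vector fields on their level sets. The exponential formula in our spray is the one with which Buzzard and Lu \cite{BL} dominate the complement of a meromorphic graph. Hanysz \cite{Han} studied the Oka property of such complements, and related flows appear in work of Varolin \cite{Var} and Xie \cite{Xie}. What we add is the observation that the Oka principle can be applied to the open condition, and that this costs just the two factors which the theorem allows.

The last two sections are supplements and are not needed for the proof. In Section \ref{ex} we show that $K+2$ cannot in general be replaced by $K+1$. In Section \ref{sln} we deduce the main theorem of \cite{IKa} from the same lemma. The exact numbers of factors in dimensions one and two are separate results of \cite{IKb}, and we do not treat them.

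\section{Making one entry invertible}

\subsection{Overview of the proof}

If $ad-bc=1$ and $b\neq0$, then
\begin{equation}\label{three}
\begin{pmatrix}a&b\\ c&d\end{pmatrix}=L\Big(\frac{d-1}{b}\Big)\,U(b)\,L\Big(\frac{a-1}{b}\Big).
\end{equation}
Indeed, the right hand side has first row $(a,b)$ and second row $((ad-1)/b,d)$. A holomorphic matrix whose upper right entry has no zeros is therefore a product of three holomorphic factors. The given factorization shows that $K-1$ continuous column operations bring $f$ into this form. The Oka principle will replace them by $K-1$ holomorphic ones, and this makes $3+(K-1)=K+2$ factors in all.

\subsection{Sprays and the Oka principle}

We need Gromov's notion of a fiber-dominating spray only in the following situation.

\begin{Def}
Let $X$ be a Stein space and let $Z\subset X\times\C^N$ be open. A \emph{spray} on $Z$ is a holomorphic mapping $s\colon Z\times\C^N\to Z$ of the form $s(x,z,t)=(x,\sigma(x,z,t))$ such that, for all $(x,z)\in Z$, we have $\sigma(x,z,0)=z$ and the matrix $\frac{\partial\sigma}{\partial t}(x,z,0)$ is invertible.
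\end{Def}

The projection $Z\to X$ is a holomorphic submersion because $Z$ is open. The next statement is thus a special case of the Oka principle for submersions with sprays. For Stein manifolds that principle is due to Gromov \cite{Gro}, with a detailed proof in \cite{FP}. For Stein spaces see Forstneri\v c \cite[Theorem 8.3]{For}.

\begin{Thm}\label{oka}
Let $X$ be a Stein space and let $Z\subset X\times\C^N$ be an open set which has a spray. Then every continuous section of $Z\to X$ is homotopic, through continuous sections, to a holomorphic section.
\end{Thm}

\subsection{A spray on the complement of a hypersurface}

Call a holomorphic function $P(x,z)$ on $X\times\C^N$ \emph{multi-affine} if it is a polynomial of degree at most one in each coordinate $z_j$ separately.

\begin{Lem}\label{nonzero}
Let $X$ be a Stein space and let $P$ be multi-affine on $X\times\C^N$. Suppose that $g\colon X\to\C^N$ is continuous and that $P(x,g(x))\neq0$ for all $x\in X$. Then $g$ is homotopic, through mappings with the same property, to a holomorphic mapping $u\colon X\to\C^N$ with $P(x,u(x))\neq0$ for all $x\in X$.
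\end{Lem}

\begin{proof}
By Theorem \ref{oka} it is enough to find a spray on $Z=\{P\neq0\}$. Let $e_1,\dots,e_N$ be the standard basis of $\C^N$, let $P_j=\partial P/\partial z_j$, and let $\psi$ be the entire function $\psi(w)=(\exp(w)-1)/w$, so that $\psi(0)=1$. For $t\in\C$ put
$$\varphi_j^t(x,z)=\Big(x,\ z+t\,P(x,z)\,\psi\big(tP_j(x,z)\big)\,e_j\Big).$$
This is holomorphic in $(x,z,t)$, and $\varphi_j^0$ is the identity. Since $P$ is affine in $z_j$,
$$P\circ\varphi_j^t=P+tP\,\psi(tP_j)\,P_j=P\exp(tP_j).$$
Hence $\varphi_j^t$ maps $Z$ into $Z$. Define $s\colon Z\times\C^N\to Z$ by
$$s(x,z,t_1,\dots,t_N)=\varphi_1^{t_1}\circ\dots\circ\varphi_N^{t_N}(x,z).$$
This mapping preserves $x$ and is the identity for $t=0$. At $t=0$ the derivative of its second component with respect to $t_j$ is $P(x,z)e_j$. These vectors form a basis of $\C^N$ since $P\neq0$ on $Z$. So $s$ is a spray.
\end{proof}

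\section{Unipotent factorization with two additional factors}\label{main}

Let $X$ be a Stein space and let $f=M_1(g_1)\cdots M_K(g_K)$, with $f$ holomorphic and the $g_j$ continuous. If $K=1$, then $g_1$ is an entry of $f$ and we take $(h_1,h_2,h_3)=(g_1,0,0)$. So let $K\geq2$. For $z=(z_2,\dots,z_K)\in\C^{K-1}$ put
$$A(x,z)=f(x)\,M_K(-z_K)\cdots M_2(-z_2),$$
and let $P(x,z)$ be the upper right entry of $A(x,z)$. Each $z_j$ occurs in only one factor, and that factor is affine in $z_j$. Hence $P$ is multi-affine.

For the continuous mapping $g=(g_2-1,g_3,\dots,g_K)$ the factors cancel, leaving
$$A(x,g(x))=L(g_1(x))\,U(1)=\begin{pmatrix}1&1\\ g_1(x)&1+g_1(x)\end{pmatrix}.$$
Thus $P(x,g(x))=1$. By Lemma \ref{nonzero} there is a holomorphic mapping $u=(u_2,\dots,u_K)$ such that in the holomorphic matrix
$$A(x,u(x))=\begin{pmatrix}a(x)&b(x)\\ c(x)&d(x)\end{pmatrix}\in\SL_2(\C)$$
the entry $b$ has no zeros. By \eqref{three} and the definition of $A$,
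$$f=L\Big(\frac{d-1}{b}\Big)\,U(b)\,L\Big(\frac{a-1}{b}\Big)\,M_2(u_2)\cdots M_K(u_K).$$
These $K+2$ factors are holomorphic, and they alternate as required because $M_j=M_{j+2}$. This proves the theorem.

\begin{Thm}\label{comparison}
Let $f\colon X\to\SL_2(\C)$ be a holomorphic mapping on a Stein space. If
$$f=M_1(g_1)\cdots M_K(g_K)$$
with continuous functions $g_j\colon X\to\C$, then
$$f=M_1(h_1)\cdots M_{K+2}(h_{K+2})$$
with holomorphic functions $h_j\colon X\to\C$.
\end{Thm}

\begin{Rem}
For singular $X$ the proof of Theorem \ref{oka} in \cite{For} uses a stratification of $X$. Even this can be avoided, because Lemma \ref{nonzero} follows from its special case for Stein domains in Euclidean space. By \cite{Nar} there is a proper holomorphic injection $\iota\colon X\to\C^m$. After adding the coefficients of $P$ to the components of $\iota$, we have $P(x,z)=\widetilde P(\iota(x),z)$ with $\widetilde P$ multi-affine on $\C^m\times\C^N$. The image $\iota(X)$ is a closed analytic set homeomorphic to $X$, so $g=\widetilde g\circ\iota$ for a continuous $\widetilde g\colon\C^m\to\C^N$ by Tietze's theorem. By \cite{Siu} the open set $\{y:\widetilde P(y,\widetilde g(y))\neq0\}$ contains a Stein neighborhood of $\iota(X)$. Apply the lemma there and compose with $\iota$.
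\end{Rem}

\section{An example}\label{ex}

It is shown in \cite[Section 4]{IKb} that Cohn's matrix needs one additional factor. We adapt the degree argument used there to a singular surface on which two are needed.

The mapping $\nu\colon\C^2\to\C^4$, $\nu(z,w)=(z,zw,w^2,w^3)$, is proper and injective. Its image $X$ is therefore a Stein space, and we identify it with $\C^2$ as a topological space. The functions $z$, $zw$ and $w^2$ are holomorphic on $X$, and $w$ is continuous. Hence
$$f=L(-w)\,U(z)\,L(w)=\begin{pmatrix}1+zw&z\\ -zw^2&1-zw\end{pmatrix}$$
is holomorphic on $X$ and is a product of three continuous factors. Every holomorphic function $h$ on $X$ is an entire function of $(z,w)$, and since $\frac{\partial\nu}{\partial w}(0,0)=0$ it satisfies
\begin{equation}\label{cusp}
\frac{\partial h}{\partial w}(0,0)=0.
\end{equation}

Suppose that $f=L(h_1)U(h_2)L(h_3)U(h_4)$ with $h_j$ holomorphic on $X$. The first row gives
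$$h_2h_3=zw,\qquad h_2+(1+zw)h_4=z.$$
By the first equation $h_2=z^kw^l\exp(v)$, with $k,l\in\{0,1\}$ and $v$ entire. By the second, $h_2=z$ on the circle $|z|=1$, $w=-1/z$. Comparing winding numbers along this circle we find $k-l=1$. So $k=1$, $l=0$ and $h_3=w\exp(-v)$, contrary to \eqref{cusp}. We conclude:

\begin{Prop}
In Theorem \ref{comparison} the number $K+2$ cannot be replaced by $K+1$, even for $K=3$ and $\dim X=2$.
\end{Prop}

\section{Factorization for $\SL_n(\C)$}\label{sln}

Vaserstein's theorem \cite[Theorem 4]{Vas} says that a null-homotopic continuous mapping from a finite dimensional normal space into $\SL_n(\C)$ is a product of continuous unitriangular matrices, whose number is bounded in terms of $n$ and the dimension. Lemma \ref{nonzero} gives a short passage from this to the holomorphic statement.

Let $X$ be a Stein space, let $n\geq2$, and let $f\colon X\to\SL_n(\C)$ be holomorphic and null-homotopic. Split the factors in Vaserstein's theorem into elementary matrices. This gives a product $E(z)=\prod_{j=1}^N(I+z_jE_j)$, where each $E_j$ is an off-diagonal matrix unit, and a continuous $g\colon X\to\C^N$ with $fE(g)=I$. Here $N$ is bounded in terms of $n$ and $\dim X$.

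The upper left entry of $f(x)E(z)$ is multi-affine. By Lemma \ref{nonzero} there is a homotopy $g^\tau$, $0\leq\tau\leq1$, from $g^0=g$ to a holomorphic mapping $g^1$, along which this entry never vanishes. Calling the entry $a$, we have in block form
$$fE(g^\tau)=\begin{pmatrix}a&r\\ c&D\end{pmatrix}
=\begin{pmatrix}1&0\\ c/a&I\end{pmatrix}
\operatorname{diag}(a,a^{-1},1,\dots,1)
\begin{pmatrix}1&0\\ 0&B^\tau\end{pmatrix}
\begin{pmatrix}1&r/a\\ 0&I\end{pmatrix},$$
where $B^\tau=\operatorname{diag}(a,1,\dots,1)(D-cr/a)$ takes values in $\SL_{n-1}(\C)$. Since $B^0=I$, the holomorphic mapping $B^1$ is null-homotopic.

For $\tau=1$ the two outer factors are holomorphic and unitriangular. The diagonal factor is a product of four holomorphic elementary matrices, because \eqref{three} applies to $\operatorname{diag}(a,a^{-1})U(1)$. Induction on $n$, starting from the trivial group $\SL_1(\C)$, now yields the main theorem of \cite{IKa}.

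\begin{Thm}
Every null-homotopic holomorphic mapping from a Stein space $X$ into $\SL_n(\C)$ is a product of holomorphic unitriangular matrices, whose number is bounded in terms of $n$ and $\dim X$.
\end{Thm}

\end{document}
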